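# Non-holonomic Control in a Single Cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many alternating pulses of two fixed Hamiltonians are needed to impose an arbitrary evolution on an $N$-level system. Under explicit conditions on the pair, we prove that $N^2-1$ pulses produce every unitary transformation exactly, up to a global phase. No smaller number can do so. The control parameters may be either the durations or the strengths of the pulses. For $N\ge700$, the conditions hold for two Gaussian random Hamiltonians with probability at least $1-Ne^{-(N-2)/64}$. As a second example we describe qubit chains with nearest-neighbor couplings that attain the same minimum.

## I. INTRODUCTION

How many pulses does it take to make a quantum system undergo a prescribed evolution? Apart from a global phase, the evolution of $N$ levels is specified by $N^2-1$ real numbers. If one can only switch between two Hamiltonians and adjust one number per pulse, at least $N^2-1$ pulses are needed. It is much less clear that so few are enough. Counting parameters concerns the neighborhood of one evolution, whereas complete control concerns the whole group. Already for a qubit, three rotations about two fixed axes suffice only if the axes are perpendicular [1].

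Non-holonomic control [2–4] uses a cycle of $N^2$ pulses to reach transformations near the identity, and repeats the cycle to reach the others. Akulin, Gershkovich, and Harel [3] typically needed up to 16 repetitions for a three-atom cell, and expected that one cycle would prove sufficient. The required number of pulses is known to be finite for every controllable pair [5], and has been bounded for special generators [1,6]. Lloyd and Maity [7] argued for $O(N^2/\epsilon)$ pulses, where $\epsilon$ is the radius of a reachable ball for which no lower bound was proved. Kiani, Lloyd, and Maity [8] found numerically that $N^2$ pulses of two Gaussian random Hamiltonians reach randomly chosen targets. We know of no proof that the parameter count is attained for such pairs. In the related problem of optical phase masks, the count also appears sufficient numerically [9], yet it generically fails to give all targets [10].

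Here we prove that one cycle suffices for a broad class of large systems, and that the cycle can have the least possible length. We first state the result and show why it cannot hold for all controllable pairs (Sec. II). We then give the proof (Sec. III), leaving two calculations to Appendices A and B. We verify the hypotheses for random Hamiltonians (Sec. IV). Finally, we verify them for chains of interacting qubits (Sec. V and Appendix C).

## II. SINGLE-CYCLE CONTROL

Let $A$ and $B$ be traceless Hermitian $N\times N$ matrices, $N\ge2$, and set $\hbar=1$. Put $P_j=A$ for odd $j$ and $P_j=B$ for even $j$. We consider two modes of control by $\ell$ pulses:

$$U=e^{-iP_1t_1}\cdots e^{-iP_\ell t_\ell},\qquad t_j>0, \tag{1}$$

$$U=e^{-i(H_0+C_1P_1)T}\cdots e^{-i(H_0+C_\ell P_\ell)T},\qquad C_j>0. \tag{2}$$

In mode (1) the durations are adjusted, as in Refs. [2,7,8]. In mode (2) the strengths are adjusted, as in Ref. [3], while the traceless Hamiltonian $H_0$ and the interval $T>0$ are fixed and arbitrary. Nonzero traces would contribute only a global phase.

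We use three conditions, each of which holds for almost every pair.

- **(G1)** The eigenvalues $a_i$ of $A$ satisfy $\sum_i n_ia_i=0$ with integers $n_i$ only when all the $n_i$ are equal. The same holds for $B$. In particular, both spectra are simple.
- **(G2)** Neither matrix has a vanishing off-diagonal element in the eigenbasis of the other.
- **(G3)** $A$ is not unitarily equivalent to a real multiple of $B$.

Two numbers describe the relative position of $A$ and $B$. Let $e_i$ and $f_k$ be their orthonormal eigenvectors, in any order. The first number is the overlap

$$\beta=\min_i\sum_k|\langle f_k|e_1\rangle|\,|\langle f_k|e_i\rangle|. \tag{3}$$

It vanishes when the two bases coincide and equals 1 when they are mutually unbiased. For $\beta>0$ we put

$$K=\left\lceil\frac{\pi}{2\beta^2}\right\rceil,\qquad L=(16K+4)(N-1)+2. \tag{4}$$

The second number is

$$\kappa=\min_{(a,b)\in\mathbb R^2\setminus\{0\}}\Big(N^2-\sum_s m_s^2\Big), \tag{5}$$

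where the $m_s$ are the multiplicities of the eigenvalues of $aA+bB$. The expression in parentheses is the rank of the commutator with $aA+bB$. Thus $\kappa\le N^2-N$, with equality when none of these combinations has a degenerate level.

**Theorem.** *Assume (G1) and $\beta>0$. The following statements hold in both modes.*

*(a) Every $U\in SU(N)$ is a product of $N^2-1+L$ pulses.*

*(b) Assume also (G2), (G3), and*

$$\kappa\ge(96K+26)N. \tag{6}$$

*Then every $U\in SU(N)$ is a product of $N^2$ pulses, and every nonscalar $U$ is a product of $N^2-1$ pulses. In the last statement the roles of $A$ and $B$ are exchanged if $N$ is even and $U$ commutes with $A$.*

A scalar $U$ is physically the identity and needs no pulses. The number $N^2-1$ is optimal: with fewer pulses, the reachable set is a smooth image of a space of dimension below $\dim SU(N)$, and so has measure zero.

Some condition on the eigenbases is unavoidable. Suppose the matrix $W_{ik}=\langle e_i|f_k\rangle$ is within $\epsilon$ of the identity in operator norm. Every factor of Eq. (1) is then within $2\epsilon$ of a diagonal unitary. For $2\ell\epsilon<1$, no target with a zero diagonal element can be reached. Hence for every $\ell$ there is an open set of pairs for which $\ell$ pulses fail.

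## III. CONTROL OF A CELL

We first allow each pulse to set all its eigenphases independently, and show that $L$ such pulses reach any target. We then lengthen the sequence, keeping its product fixed, until the physical controls supply $N^2-1$ independent directions. The point is to do this without wasting a single pulse.

### A. From phases to pulses

Write $d=N^2-1$, $\mathfrak g=\mathfrak{su}(N)$, and $X_j=-iP_j$. We use $\mathrm{Ad}(g)X=gXg^{-1}$, $(\mathrm{ad}\,Y)X=[Y,X]$, and the inner product $-\mathrm{tr}\,XY$. Let $\mathcal T_A$ and $\mathcal T_B$ be the tori of matrices in $SU(N)$ that are diagonal in the respective eigenbases, with Lie algebras $\mathfrak t_A$ and $\mathfrak t_B$.

A *word* of length $\ell$ is a sequence of letters $D_j\in\mathcal T_{P_j}$, $j=1,\dots,\ell$. We associate with it

$$g_j=D_1\cdots D_j,\qquad v_j=\mathrm{Ad}(g_j)X_j,\qquad \mathfrak t_j=\mathrm{Ad}(g_j)\mathfrak t_{P_j}.$$

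Its *product* is $g_\ell$. Its *rank* is the dimension $r$ of $S=\mathrm{span}\{v_j\}$, and its *defect* is $\ell-r$.

For $h_j\in\mathfrak t_j$, replacing each $D_j$ by $D_j\exp[\epsilon\,\mathrm{Ad}(g_j^{-1})h_j]$ changes $g_k$ into $e^{\epsilon h_1}\cdots e^{\epsilon h_k}g_k$. Tangent vectors to the space of words are therefore tuples $(h_j)$, and

$$\delta g_\ell\,g_\ell^{-1}=\sum_jh_j,\qquad \delta v_k=\sum_{j<k}[h_j,v_k]. \tag{7}$$

**Lemma 1.** *If a word of length $\ell$ has product $U$ and rank $d$, then $U$ is a product of $\ell$ pulses in either mode.*

*Proof.* Choose $d$ indices with independent $v_j$. Define $\phi(\theta)=\prod_jD_je^{\theta_jX_j}$, with $\theta_j=0$ at the other indices. By Eq. (7), $\phi$ is a diffeomorphism near some closed ball $\mathcal B$ centered at $0$, of radius less than 1, and $\phi(0)=U$.

By (G1) and Kronecker's theorem, $\{e^{tX_j}:t\ge t_0\}$ is dense in $\mathcal T_{P_j}$ for every $t_0$. In mode (1), choose $t_j\ge1$ with $e^{t_jX_j}$ close to $D_j$, and use the durations $t_j+\theta_j$.

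In mode (2), nondegenerate perturbation theory gives

$$e^{-i(H_0+CP_j)T}=e^{CTX_j}e^{-iH_0^{(j)}T}+O(1/C),$$

where $H_0^{(j)}$ is the diagonal part of $H_0$ in the eigenbasis of $P_j$. Both factors on the right lie in $\mathcal T_{P_j}$. Choose a large $C_j$ for which their product is close to $D_j$, and use the strengths $C_j+\theta_j/T$.

In both modes the physical evolution $\tilde\phi(\theta)$ can thus be made uniformly as close to $\phi(\theta)$ on $\mathcal B$ as we wish. The map $\theta\mapsto\theta-\phi^{-1}(\tilde\phi(\theta))$ then sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point, at which $\tilde\phi(\theta)=U$ exactly. ∎

### B. Reaching every target

**Lemma 2.** *Every $U\in SU(N)$ is the product of a word of length $L$. This remains true with $A$ and $B$ exchanged.*

*Proof.* We first carry $e_1$ to an arbitrary unit vector $y$, up to a phase. Components refer to the basis $e_i$.

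(i) Put $\rho=\beta^2/4\le1/4$. Appendix A provides $\Theta\in\mathcal T_B$ such that $x=\Theta e_1$ satisfies

$$|x_i|\ge\rho|y_i|\quad\text{for all }i. \tag{8}$$

(ii) Write $y_i=\eta_i|y_i|$ with $|\eta_i|=1$, and set

$$z_i=\eta_i\sqrt{|x_i|^2-\rho^2|y_i|^2},\qquad \psi_\pm=\rho y\pm iz.$$

The components of $\psi_\pm$ have moduli $|x_i|$. Hence $\psi_\pm=D_\pm\Theta e_1$ up to phases, with $D_\pm\in\mathcal T_A$. Moreover, $y$ lies in the span of $\psi_+$ and $\psi_-$.

Let $\alpha=\arccos|\langle\psi_+|\psi_-\rangle|$ and $\gamma=\arccos|\langle\psi_+|y\rangle|$. If $z_\perp$ is the part of $z$ orthogonal to $y$, then

$$\sin\gamma=\|z_\perp\|,\qquad \sin\alpha=\|\psi_+\wedge\psi_-\|=2\rho\|z_\perp\|.$$

It follows that $\alpha\le\pi/6$ and

$$\gamma\le\frac\pi2\sin\gamma\le\frac{\pi\alpha}{4\rho}\le2K\alpha.$$

(iii) For a unit vector $\psi$, let $R_\psi(\theta)=\exp[i\theta(|\psi\rangle\langle\psi|-1/N)]$. If $\gamma=0$, we already have $y$. Otherwise $\psi_\pm$ are distinct points, at distance $2\alpha$, on the Bloch sphere of their span. The operators $R_{\psi_\pm}$ rotate this sphere about them. We alternate these rotations, as in Ref. [1].

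Rotating $\psi_+$ about $\psi_-$ gives points at every distance in $[0,4\alpha]$ from $\psi_+$. A rotation about $\psi_+$ then fills the cap of radius $4\alpha$. A cap of radius $s\ge2\alpha$ about either point contains points at every distance up to $\min(\pi,s+2\alpha)$ from the other, on the great circle through both. Each further rotation therefore enlarges the reachable cap by $2\alpha$, until it covers the sphere.

After $K$ pairs of rotations, the cap about $\psi_+$ has radius $\min(\pi,4K\alpha)\ge2\gamma$, so it contains $y$. Since

$$R_{\psi_\pm}=D_\pm\Theta R_{e_1}\Theta^{-1}D_\pm^{-1}\in(\mathcal T_A\mathcal T_B)^2\mathcal T_A,$$

some $V\in(\mathcal T_A\mathcal T_B)^{4K+1}$ carries $e_1$ to $y$ up to a phase.

(iv) We now have $R_y=VR_{e_1}V^{-1}\in(\mathcal T_A\mathcal T_B)^{8K+2}\mathcal T_A$. As in Ref. [11], we build $U$ from its eigenvectors: it is a product of $N-1$ operators $R_y$ and a scalar matrix in $\mathcal T_A$. Thus $U\in(\mathcal T_A\mathcal T_B)^{L/2}$. Taking inverses gives the opposite order. ∎

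Lemma 2 is also a decomposition into phase masks separated by the mixers $W$ and $W^\dagger$. Decompositions of linear depth, with better constants, are known for Fourier mixers [12,13]. Here the mixer is arbitrary, subject only to a lower bound on $\beta$.

Part (a) of the Theorem now follows from Krener's argument [14]. The Lie algebra generated by $X_1$ and $X_2$ is invariant under both tori by (G1), and hence under $SU(N)$ by Lemma 2. It is a nonzero ideal, so it equals $\mathfrak g$.

Let $k$ be the largest integer for which the map $(t_1,\dots,t_k)\mapsto e^{t_1X_1}\cdots e^{t_kX_k}$ has rank $k$ somewhere. Near such a point its image is a $k$-dimensional manifold. The left-invariant field of $X_k$ is tangent to this manifold, and by maximality so is that of $X_{k+1}$. All their commutators are then tangent, which forces $k=d$.

We thus have a word of length and rank $d$. Appending $L$ letters makes its product $U$, and Lemma 1 proves (a).

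### C. Making every pulse count

We now assume the hypotheses of part (b). By (G1) and (G2), only scalars commute with both $A$ and $B$.

**Lemma 3.** *Suppose that $d$ is even or that $U$ does not commute with $A$. Then $U$ is the product of a word of length $d$ and rank $d$.*

*Proof.* Call a word *flexible* if $\sum_j\mathfrak t_j=\mathfrak g$ and some three of the $\mathfrak t_j$ have a direct sum. Both properties survive small perturbations. We proceed in four steps.

(i) *The initial word.* By Lemma 2 and Sard's theorem, the product map on words of length $L$ has a regular point. At that point $\sum_j\mathfrak t_j=\mathfrak g$, by Eq. (7).

Next, $\mathfrak t_A\cap\mathfrak t_B=0$, and $[X_2,\mathfrak t_A]$ has dimension $N-1$ and is orthogonal to both $\mathfrak t_A$ and $\mathfrak t_B$. For $D_1=1$ and $D_2=e^{\epsilon X_2}$,

$$\mathfrak t_1+\mathfrak t_2+\mathfrak t_3=\mathfrak t_A+\mathfrak t_B+\epsilon^{-1}(\mathrm{Ad}\,D_2-1)\mathfrak t_A.$$

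This sum is therefore direct for small $\epsilon\ne0$.

Each of the two properties is the nonvanishing of a real analytic function on the connected manifold of words. Some word of length $L$ consequently has both. Append $L$ letters to make the product $U$, and one identity letter if $d$ is odd. We obtain a flexible word of length $\ell_0\le2L+1$, with $\ell_0\equiv d\pmod2$.

(ii) *Inserting two letters.* Take any flexible word with product $U$, and fix linear maps $\Gamma_i:\mathfrak g\to\mathfrak t_i$ with $\sum_i\Gamma_i=1$. Let $\sum_k\lambda_kv_k=0$ be a linear relation, possibly the trivial one. For $1\le j\le\ell$ define

$$s_j=\sum_{k>j}\lambda_kv_k,\qquad M_jx=[x,s_j]-\sum_i[\Gamma_ix,s_i], \tag{9}$$

$$x_j(t)=\mathrm{Ad}(g_je^{tX_j})X_{j+1}. \tag{10}$$

Note that $\dot x_j=[v_j,x_j]$. We claim that, for every $j$ and $t$, there is a flexible word of length $\ell+2$ and product $U$ whose rank is at least

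$$\dim\big(S+\mathrm{span}\{x,\dot x,M_jx\}\big),\qquad x=x_j(t). \tag{11}$$

Replace $D_j$ by the three letters $D_je^{tX_j},\,1,\,e^{-tX_j}$. The product is unchanged and the word remains flexible. The vector $v_j$ is replaced by $v_j,x,v_j$, and the other vectors are unchanged.

Near this word, the words with product $U$ form a manifold whose tangent space is given by $\sum h=0$. Choose a curve in this manifold with the following tangent: $h=x$ at the inserted middle letter, $h_i=-\Gamma_ix$ at the old letters, and $h=0$ at the second copy of $v_j$. Here the first copy counts as the old letter $j$.

Consider along the curve the combination $\sum_k\lambda_kv_k$ and the difference between the second and first copies of $v_j$. Both vanish at $\epsilon=0$. By Eq. (7), their derivatives there are $M_jx$ and $[x,v_j]=-\dot x$. Dividing by $\epsilon$, we see that the span of the perturbed vectors contains vectors converging to each generator of the space in Eq. (11). Linear independence is an open condition, so the claim holds for small $\epsilon\ne0$.

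(iii) *Removing the defect.* Suppose that $\ell\equiv d\pmod2$, that $r\le\kappa-2N$, and that there is a relation with $\lambda\ne0$. We show that some insertion raises the rank by at least three.

If none does, then $x_j,\dot x_j,M_jx_j$ are linearly dependent modulo $S$ for all $j$ and $t$. Since $r\le N^2-3N$, Appendix B gives real constants $b_j,c_j$ such that

$$(M_j-b_j-c_j\,\mathrm{ad}\,v_j)\,\mathfrak t_j^\perp\subset S. \tag{12}$$

On the other hand, Eq. (9) gives $M_{j-1}-M_j=-\lambda_j\,\mathrm{ad}\,v_j$. For $2\le j\le\ell$, the operator

$$b_{j-1}-b_j+\mathrm{ad}\,Y_j,\qquad Y_j=c_{j-1}v_{j-1}+(\lambda_j-c_j)v_j,$$

therefore maps $\mathfrak t_{j-1}^\perp\cap\mathfrak t_j^\perp$ into $S$. Its rank is at most $r+2(N-1)<\kappa$.

Since $\mathrm{ad}\,Y_j$ is antisymmetric, this operator would be invertible if $b_{j-1}\ne b_j$. Hence $b_{j-1}=b_j$, and $\mathrm{ad}\,Y_j$ has rank below $\kappa$. But

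$$Y_j=\mathrm{Ad}(g_{j-1})\big(c_{j-1}X_{j-1}+(\lambda_j-c_j)X_j\big),$$

so the definition of $\kappa$ forces $c_{j-1}=0$ and $\lambda_j=c_j$. As this holds for all $2\le j\le\ell$, we find $\lambda_2=\dots=\lambda_{\ell-1}=0$. The relation reduces to

$$\lambda_1A+\lambda_\ell\,UP_\ell U^\dagger=0,$$

with both coefficients nonzero.

For even $\ell$ this contradicts (G3). For odd $\ell$ it gives $UAU^\dagger=\pm A$. The plus sign is excluded by hypothesis. The minus sign makes the largest and smallest eigenvalues of $A$ sum to zero. This contradicts (G1), because Eq. (6) implies $N>2$.

Thus two additional letters lower the defect by at least one. We start from step (i), where the defect is less than $\ell_0$, and repeat. By Eqs. (4) and (6), the length never exceeds

$$3\ell_0\le6L+3\le(96K+24)N\le\kappa-2N.$$

The condition on $r$ therefore holds at every stage. We arrive at a flexible word of defect zero, whose length is less than $d$ and has the parity of $d$.

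(iv) *Filling the remaining directions.* Suppose that the word is flexible and $r=\ell\le d-2$. Put $\Xi=S^\perp$, so that $\dim\Xi\ge2$. Then

$$\dim\big((\mathfrak t_j^\perp+S)/S\big)=\dim\Xi-\dim(\Xi\cap\mathfrak t_j).$$

If this number were at most 1 for each of three spaces $\mathfrak t_j$ with direct sum, we would have $3(\dim\Xi-1)\le\dim\Xi$, which is false. So it is at least 2 for some $j$.

By Appendix B, $x_j(t)$ and $\dot x_j(t)$ are then independent modulo $S$ for some $t$. Step (ii), with $\lambda=0$, raises both the length and the rank by two. We repeat until both equal $d$. ∎

Lemmas 1 and 3 give $N^2-1$ pulses unless $N$ is even and $U$ commutes with $A$. A nonscalar $U$ of this kind does not commute with $B$, and we exchange $A$ and $B$. This is permitted because Lemma 2, conditions (G1)–(G3), and $\kappa$ are symmetric in the two matrices.

It remains to obtain every $U$ with $N^2$ pulses in the original order. For odd $N$, append an identity letter to the word of Lemma 3. For even $N$, choose $D\in\mathcal T_B$ such that $UD^{-1}$ does not commute with $A$, apply Lemma 3 to $UD^{-1}$, and append $D$. Lemma 1 completes the proof of the Theorem.

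## IV. RANDOM QUANTUM DEVICES

We now take the ensemble used in Ref. [8].

**Corollary 1.** *Let $N\ge700$, and let $A$ and $B$ be the traceless parts of independent matrices from the Gaussian unitary ensemble. With probability at least $1-Ne^{-(N-2)/64}$, the conclusions of part (b) hold, for all targets simultaneously.*

*Proof.* Conditions (G1)–(G3) hold almost surely. Hermitian matrices with a degenerate level form a set of codimension three [15]. The pairs for which $A\cos\theta+B\sin\theta$ meets this set for some $\theta$ thus have codimension at least two. Hence $\kappa=N^2-N$ almost surely. If $\beta\ge1/2$, then $K\le7$ and $96K+26\le698<N-1$, so Eq. (6) holds. It remains to estimate $\beta$.

We use two facts about a uniformly distributed unit vector $w\in\mathbb C^M$. First, a 1-Lipschitz function of $w$ falls more than $t$ below its mean with probability at most $e^{-(M-1)t^2}$ [16]. Second, $\mathbb E|w_1|\ge c/\sqrt M$ with $c=\sqrt\pi/2$. Indeed, for a standard complex Gaussian vector $g$,

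$$c=\mathbb E|g_1|=\mathbb E\|g\|\;\mathbb E|w_1|\le\sqrt M\;\mathbb E|w_1|.$$

With random eigenvector phases, $W$ is Haar distributed. Let $u$ be its first row. Except with probability $e^{-(N-1)/64}$,

$$N^{-1/2}\sum_k|u_k|\ge c-\tfrac18.$$

Given such a $u$, any other row $w$ is uniform on the unit sphere of $u^\perp$. The function $\sum_k|u_k||w_k|$ is 1-Lipschitz in $w$, and its mean is at least

$$\frac c{\sqrt N}\sum_k|u_k|\sqrt{1-|u_k|^2}\ \ge\ \frac c{\sqrt N}\Big(\sum_k|u_k|-1\Big)\ \ge\ c\Big(c-\frac18-\frac1{\sqrt{700}}\Big)>\frac58.$$

It is therefore below $1/2$ with probability at most $e^{-(N-2)/64}$. The term $i=1$ in Eq. (3) equals 1. Adding the $N$ failure probabilities finishes the proof. ∎

On the same event, Lemma 2 decomposes every unitary into at most $116N$ phase masks. This is optimal up to the constant, since each mask has $N-1$ parameters.

## V. QUBIT CHAIN

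A random matrix on $N=2^n$ levels requires interactions among all $n$ qubits. The minimum can also be attained with pair interactions. Let $\mathcal L_n$ be the real space of traceless Hamiltonians on an open chain of $n$ qubits that contain only single-site and nearest-neighbor terms.

**Corollary 2.** *The conclusions of part (b) hold for almost every pair in $\mathcal L_n\times\mathcal L_n$ that satisfies $2^n\ge768K+208$. For $n\ge11$, this inequality holds on a nonempty open set of pairs.*

*Proof.* Appendix C shows that (G1)–(G3) hold almost everywhere in $\mathcal L_n\times\mathcal L_n$. In particular, $A$ and $B$ are linearly independent.

To bound $\kappa$, take a nonzero $Y\in\mathcal L_n$ and a real $\mu$. For a single-site Pauli matrix $\sigma$, put $\Delta_\sigma Z=(Z-\sigma Z\sigma)/2$. This operation keeps exactly the Pauli terms that anticommute with $\sigma$, and at most doubles the rank.

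If $Y$ contains a two-site term, choose $\sigma$ and $\sigma'$ on its two sites so that each anticommutes with that term. Then $\Delta_{\sigma'}\Delta_\sigma(Y-\mu)$ is a nonzero Hermitian operator on those two sites. It anticommutes with $\sigma$, so its nonzero eigenvalues occur in opposite pairs, and its rank on the whole chain is at least $N/2$. Hence $\mathrm{rank}(Y-\mu)\ge N/8$. If $Y$ has only single-site terms, one operation gives $\mathrm{rank}(Y-\mu)\ge N/2$.

All multiplicities in Eq. (5) are thus at most $7N/8$, and $\kappa\ge N^2/8$. Equation (6) now follows from $N\ge768K+208$.

Finally, consider

$$A_0=\sum_{j=1}^n2^j\sigma_j^z,\qquad B_0=\sum_{j=1}^n2^j\sigma_j^x.$$

Their spectra are simple and their eigenbases are mutually unbiased. In a neighborhood of this pair, $\beta>0.9$ and $K=2$. The inequality becomes $2^n\ge1744$, which holds for $n\ge11$. ∎

Thus two inhomogeneous fields, each accompanied by sufficiently weak generic terms from $\mathcal L_n$, produce any transformation of $n\ge11$ qubits in $4^n-1$ pulses.

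## VI. CONCLUSION

We have shown that two alternating Hamiltonians can produce every evolution of an $N$-level system with exactly as many pulses as the evolution has parameters. This holds for large random pairs with probability exponentially close to one, and for almost all pairs in an open family of qubit chains. For these systems it establishes the single-cycle control expected in Ref. [3]. For random pairs it proves, exactly and for all targets, the reachability observed numerically in Ref. [8]. In every dimension, condition (G1) and $\beta>0$ already give $N^2+O(N/\beta^2)$ pulses.

The result concerns the number of pulses. The proof relies on recurrence, and gives neither a useful bound on the durations or strengths nor an efficient way to compute them. It also does not cover the particular three-atom cell of Ref. [3], which is too small for Eq. (6) and whose perturbations violate (G1). Whether the minimum can be attained with durations polynomial in $N$ is left open.

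## APPENDIX A

We prove Eq. (8) by adapting Nazarov's solution of the coefficient problem [17], which builds on Bang's method of maximizing over signs.

For complex numbers $a$ and $h$,

$$\frac14\sum_{\zeta^4=1}|a+\zeta h|\ge\frac{|a|+\sqrt{|a|^2+|h|^2}}2. \tag{A1}$$

To see this, take $a\ge0$ and $h=p+iq$. The triangle inequality gives $|a+h|+|a-h|\ge2\sqrt{a^2+q^2}$ and $|a+ih|+|a-ih|\ge2\sqrt{a^2+p^2}$. Concavity of the square root then gives Eq. (A1).

Put $\mu_k=|\langle f_k|e_1\rangle|$ and $\|z\|_*=\sum_k\mu_k|\langle f_k|z\rangle|$. Then $\|e_i\|_*\ge\beta$. Also, $\|z\|_*$ is the maximum of $\mathrm{Re}\langle\Theta e_1|z\rangle$ over unitaries $\Theta$ diagonal in the basis $f_k$.

Among the vectors with $|\langle e_i|z\rangle|=|y_i|$ for all $i$, choose $z$ with the largest $\|z\|_*$. Choose $\Theta$ with $\langle\Theta e_1|z\rangle=\|z\|_*$, and put $x=\Theta e_1$.

Fix $i$ with $y_i\ne0$ and write $z=a+h$, where $h$ is the component along $e_i$. By maximality, $\|z\|_*\ge\|a+\zeta h\|_*$ whenever $|\zeta|=1$. Moreover,

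$$\|a\|_*\ge\mathrm{Re}\langle x|a\rangle\ge\|z\|_*-|x_i||y_i|.$$

Let $a_k$ and $h_k$ be components in the basis $f_k$, and put $\nu_k=|a_k|+\sqrt{|a_k|^2+|h_k|^2}$. Averaging over $\zeta$, then using Eq. (A1) and the Cauchy–Schwarz inequality, we get

$$|x_i||y_i|\ge\sum_k\frac{\mu_k|h_k|^2}{2\nu_k}\ge\frac{\|h\|_*^2}{2\sum_k\mu_k\nu_k}\ge\frac{\beta^2|y_i|^2}4.$$

Terms with $\nu_k=0$ are omitted. The last step uses $\sum_k\mu_k^2=\|a\|^2+\|h\|^2=1$, which gives $\sum_k\mu_k\nu_k\le2$. Multiplying $\Theta$ by a phase puts it in $\mathcal T_B$, and Eq. (8) follows.

## APPENDIX B

Fix $j$ and omit this index from $x_j$, $v_j$, and $\mathfrak t_j$. We prove two statements about the curve (10) and a subspace $S\subset\mathfrak g$.

1. *If $\dim((\mathfrak t^\perp+S)/S)\ge2$, then $x$ and $\dot x$ are independent modulo $S$ for some $t$.*
2. *Let $\dim S\le N^2-3N$, and let $M:\mathfrak g\to\mathfrak g$ be linear. If $x,\dot x,Mx$ are dependent modulo $S$ for all $t$, then $(M-b-c\,\mathrm{ad}\,v)\mathfrak t^\perp\subset S$ for some real $b,c$.*

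Let $\Omega$ be the set of differences of eigenvalues of $P_j$, including zero. By (G1), distinct ordered pairs of distinct levels give distinct differences. We can write

$$x(t)=\sum_{\omega\in\Omega}e^{i\omega t}x_\omega.$$

By (G2), the $x_\omega$ with $\omega\ne0$ are nonzero multiples of all the off-diagonal matrix units in the eigenbasis of $v$. The span of the curve therefore contains $\mathfrak t^\perp$.

For each complex-valued linear functional $\xi$ on $\mathfrak g$ that vanishes on $S$, put $f_\xi(t)=\xi(x(t))$. These functions form a complex space $F$, with

$$\dim F\ge\dim\big((\mathfrak t^\perp+S)/S\big).$$

Call the largest frequency of a nonzero exponential sum its *degree*. Degrees add under multiplication. By Gaussian elimination, the elements of $F$ have exactly $\dim F$ distinct degrees.

If $\dim F\ge2$, take $f_1,f_2\in F$ of different degrees. Their Wronskian $\mathcal W=f_1\dot f_2-f_2\dot f_1$ has a nonzero leading term. This proves statement 1.

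In statement 2 we have $\dim F\ge N^2-N-\dim S\ge2N$. Put $m_\xi(t)=\xi(Mx(t))$. For any three functionals, the determinant with rows $(f_\xi,\dot f_\xi,m_\xi)$ vanishes. Fix two of them that give $f_1$ and $f_2$. Expanding the determinant, we obtain exponential sums $\mathcal P,\mathcal Q$, independent of $\xi$, such that $\mathcal Wm_\xi=\mathcal Pf_\xi+\mathcal Q\dot f_\xi$. For any constants $b,c$, it follows that

$$\mathcal W\,(m_\xi-bf_\xi-c\dot f_\xi)=(\mathcal P-b\mathcal W)f_\xi+(\mathcal Q-c\mathcal W)\dot f_\xi. \tag{B1}$$

Let $\omega_0$ be the degree of $\mathcal W$. Choose complex $b,c$ so that the frequency $\omega_0$ is absent from both $\mathcal P-b\mathcal W$ and $\mathcal Q-c\mathcal W$. We claim that both sums then vanish.

Otherwise, let $\omega_0+\delta$ be the largest frequency present in either sum, with coefficients $(p,q)\ne(0,0)$. Here $\delta\ne0$. If $f_\xi$ has degree $\omega$ and $p+iq\omega\ne0$, the right side of Eq. (B1) has degree $\omega_0+\delta+\omega$. The second factor on the left has all its frequencies in $\Omega$, so $\omega+\delta\in\Omega$. At most one $\omega$ satisfies $p+iq\omega=0$. Thus at least $2N-1$ elements $\omega\in\Omega$ satisfy $\omega+\delta\in\Omega$.

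There can, however, be at most $2N-2$. By (G1), the map that sends an integer vector of zero sum to the corresponding combination of eigenvalues is injective. The elements of $\Omega$ correspond to the zero vector and to the vectors with one entry $+1$ and one entry $-1$. The number $\delta$, being a difference of two such elements, corresponds to a nonzero vector with a positive entry at some position $k$. Hence either $\omega+\delta$ has the entry $+1$ at position $k$, or $\omega$ has the entry $-1$ there. Each alternative allows $N-1$ choices.

This contradiction proves the claim. Equation (B1) now shows that $Mx-bx-c\dot x$ lies in the complexification of $S$ for all $t$. Taking real parts with respect to $\mathfrak g$, we may choose $b$ and $c$ real. Since $\dot x=[v,x]$ and the span of the curve contains $\mathfrak t^\perp$, statement 2 follows.

## APPENDIX C

We verify (G1)–(G3) for almost all pairs in $\mathcal L_n\times\mathcal L_n$, $n\ge2$. We first construct $H_n\in\mathcal L_n$ whose spectrum satisfies (G1), and in whose eigenbasis $O_n=\sigma_n^x+\sigma_n^z$ has no vanishing off-diagonal element.

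The space $\mathcal L_2$ contains all traceless Hermitian $4\times4$ matrices, so a generic $H_2$ works. Given $H_n$, let $E_p$ be its eigenvalues and $O_{qp}$ the matrix elements of $O_n$. Set

$$H_{n+1}=H_n+h\sigma_{n+1}^z+\epsilon\,O_n\sigma_{n+1}^x.$$

Take $h$ in a closed interval on which $2h$ avoids every difference $E_p-E_q$, including zero. The unperturbed states $|p,s\rangle$, $s=\pm1$, are then nondegenerate. Their perturbed energies are analytic for small $\epsilon$:

$$E_{p,s}=E_p+sh+\epsilon^2\sum_q\frac{|O_{qp}|^2}{E_p-E_q+2sh}+O(\epsilon^3).$$

Suppose an integer relation $\sum n_{p,s}E_{p,s}=0$ holds identically in $(h,\epsilon)$. Its $\epsilon^2$ coefficient is then a rational function of $h$ that vanishes identically. For $p\ne q$ the poles $2h=E_q-E_p$ are distinct, with residues proportional to $|O_{qp}|^2(n_{p,+}-n_{q,-})$. Thus $n_{p,+}=n_{q,-}$ whenever $p\ne q$. Since there are at least four values of $p$, all the coefficients are equal. There are countably many integer relations, so (G1) holds for almost all $(h,\epsilon)$ in the region considered.

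For $p\ne q$, first-order perturbation theory gives the following elements between the perturbed eigenstates:

$$\langle q,s|O_{n+1}|p,s\rangle=\frac{4sh\,\epsilon\,O_{qp}}{4h^2-(E_p-E_q)^2}+O(\epsilon^2),$$

$$\langle q,-s|O_{n+1}|p,s\rangle=-\frac{2s\,\epsilon\,O_{qp}}{E_p-E_q+2sh}+O(\epsilon^2).$$

Also $\langle p,-s|O_{n+1}|p,s\rangle=1+O(\epsilon)$. All these elements are nonzero for small $\epsilon\ne0$, which completes the induction.

To pass from one example to almost all pairs, consider

$$\prod_{\pi\in S_N}\sum_in_{\pi(i)}a_i\qquad\text{and}\qquad\prod_{p\ne q}\mathrm{tr}(\Pi_pB\,\Pi_qB),\quad \Pi_p=\prod_{k\ne p}(A-a_k),$$

where $(n_i)$ is any nonconstant integer vector. Both expressions are symmetric polynomials in the eigenvalues $a_i$, and hence polynomials in the entries of $A$ and $B$. They are nonzero at $(A,B)=(H_n,O_n)$, so they vanish only on null sets. Together with the same statements for $A$ and $B$ exchanged, this proves (G1) and (G2).

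Finally, failure of (G3) implies $\mathrm{tr}A^4\,(\mathrm{tr}B^2)^2=\mathrm{tr}B^4\,(\mathrm{tr}A^2)^2$. This polynomial equation is false for $A=\sigma_1^z$ and $B=\sigma_1^z+\sigma_2^z$, so it too holds only on a null set.

## REFERENCES

[1] F. Lowenthal, Rocky Mountain J. Math. **1**, 575 (1971).

[2] G. Harel and V. M. Akulin, Phys. Rev. Lett. **82**, 1 (1999).

[3] V. M. Akulin, V. Gershkovich, and G. Harel, *Non-holonomic Quantum Devices*, arXiv:quant-ph/0012102.

[4] E. Brion *et al.*, *Non-Holonomic Control I, II*, arXiv:quant-ph/0507156 and quant-ph/0507157.

[5] D. D'Alessandro, arXiv:quant-ph/0111133.

[6] F. Silva Leite, *Bounds on the order of generation of SO(n,R) by one-parameter subgroups*, Rocky Mountain J. Math. **21**, no. 2 (1991).

[7] S. Lloyd and R. Maity, arXiv:1901.03431.

[8] B. T. Kiani, S. Lloyd, and R. Maity, arXiv:2001.11897.

[9] M. Saygin *et al.*, arXiv:1906.06748.

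[10] J. Álvarez-Vizoso and D. Barral, arXiv:2510.19397.

[11] S. T. Merkel, G. Brennen, P. S. Jessen, and I. H. Deutsch, Phys. Rev. A **80**, 023424 (2009).

[12] V. J. López-Pastor, J. S. Lundeen, and F. Marquardt, arXiv:1912.04721.

[13] V. Girouard and N. Quesada, arXiv:2508.20010.

[14] A. J. Krener, SIAM J. Control **12**, 43 (1974).

[15] J. von Neumann and E. Wigner, Phys. Z. **30**, 467 (1929).

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, Providence, 2001).

[17] F. L. Nazarov, *The Bang solution of the coefficient problem*, St. Petersburg Math. J. **9**, 407 (1998).
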